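\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{Loss of superfluid density without pair breaking in a nodal layered
superconductor: application to $\kappa$-(BEDT-TTF)$_2$Cu[N(CN)$_2$]Br}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Meissner response of a nodal layered superconductor crossed by
partly transparent walls that lie along mirror planes of the gap. The wall
positions and transparencies are arbitrary, and the phase is treated
self-consistently in quasiclassical theory. The walls leave $T_{\text{C}}$,
the density of states and the out-of-plane penetration depth unchanged, but
can reduce the in-plane superfluid density by any factor. For every periodic
array, the linear term of $\lambda_{\text{in}}(T)$ is replaced by a $T^2$
term, whose coefficient we obtain exactly. For random domain widths with a
tail of index $1<\alpha<2$, the leading term is of order $T^\alpha$. When the
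reduction is large, two-sided bounds fix the whole superfluid density curve,
which can lie arbitrarily close to a dirty $s$-wave form. A single $d$-wave
gap can thus produce each of the $T$, $T^{3/2}$, $T^2$ and apparently
activated laws reported for $\kappa$-(BEDT-TTF)$_2$Cu[N(CN)$_2$]Br. It can
also combine an unchanged $T_{\text{C}}$ with a more than 36-fold loss of
superfluid density, an observation that impurity theory has left unexplained.
Whether the crystals contain such walls remains to be tested.
\end{abstract}

\maketitle

\section{Introduction}

The penetration depth has long been a principal probe of pairing in the
organic superconductor $\kappa$-(BEDT-TTF)$_2$Cu[N(CN)$_2$]Br (abbreviated as
$\kappa$-(ET)$_2$Br). Microwave measurements give a linear temperature
dependence of the superfluid density, as expected for a gap with
nodes.\cite{Milbradt} Tunneling and thermal conductivity in the related
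Cu(NCS)$_2$ salt place the nodes at $45^\circ$ to the in-plane
axes.\cite{Nodes} Other shielding measurements on $\kappa$-(ET)$_2$Br have,
however, given a $T^{3/2}$ law\cite{Carrington} or $s$-wave
behavior.\cite{Dressel}

Pinteri\'c \textit{et al.}\cite{Pinteric} showed that thermal history can
change the law. Their annealed crystals had
$\lambda_{\text{in}}(T)-\lambda_{\text{in}}(0)\propto T$. Slow cooling
without annealing produced an ``intermediate state'' with a $T^2$ law, which
could also be described by an $s$-wave curve. They attributed the change to
disorder, but identified an obstacle to this reading. The superfluid density
at $T=0$ fell by a factor of at least 36, while $T_{\text{C}}$ hardly moved.

The established mechanisms do not remove this obstacle. Impurities destroy
the linear term by breaking pairs, and a large loss of superfluid density then
comes with a large loss of $T_{\text{C}}$.\cite{Impurity} Nonlocal
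electrodynamics gives a $T^2$ law only below a temperature of order
$T_{\text{C}}\xi/\lambda$, and hardly changes $\lambda(0)$.\cite{Kosztin}
Macroscopic insulating inclusions, suggested in Ref.~\onlinecite{Pinteric},
multiply the London stiffness by a constant geometrical factor and so preserve
the linear term. That term also survives in a mosaic of $d$-wave regions with
different $T_{\text{C}}$.\cite{Prozorov} Yoneyama
\textit{et al.}\cite{Yoneyama} found a much weaker cooling effect in the mixed
state, and suggested that surfaces or cracks affect the shielding data.

Several facts relevant to extended defects are known. A specular surface along
a mirror plane of the gap does not break pairs,\cite{Buchholtz} and neither do
certain anisotropic model impurities.\cite{Kulic} The Josephson current of a
single junction has been calculated for $s$-wave\cite{AB} and
$d$-wave\cite{Junction} pairing. Junction and grain inductances have been
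added in series to describe granular films,\cite{Hylton} and incoherent
hopping is known to raise the exponent of
$\lambda_{\text{out}}$.\cite{Caxis} These results do not determine the
low-temperature law for an array of walls. The coherence length of nodal
quasiparticles diverges as $T\to0$, so that they sample many walls and the
junctions cease to be independent.

Here we treat the array without assuming small transparency or large spacing.
We reduce its self-consistent response to a variational problem, and show that
the minimizing phase is monotone. This relates the penetration depth to the
mean square displacement of nodal electrons in the normal state. We obtain an
exact $T^2$ coefficient, a continuum of exponents between 1 and 2, and bounds
valid at all temperatures. To our knowledge these results are new. They supply
a microscopic mechanism with the combination of properties found in the
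intermediate state.

\section{Theoretical technique}

We set $\hbar=k_{\text{B}}=1$ and take $x$ and $y$ along the in-plane crystal
axes. The model rests on three assumptions.

(i) The Fermi surface is smooth, convex, and symmetric under $k_x\to-k_x$ and
$k_y\to-k_y$. Pairing is weak and separable, $\Delta_k=\Delta(T)Y_k$, where
$Y_k$ is real, smooth and even under both reflections, with $\max|Y_k|=1$.
There are finitely many nodes $k_n$. They are simple, and $u_k=|v_x|$ is
nonzero at each of them. Examples are $Y=\cos2\theta$ and its nodal $d+s$
admixtures. We write $\langle\cdots\rangle$ for the normalized Fermi surface
average, weighted by the density of states. The states near $k_n$ with
$|\Delta_k|<\epsilon$ at $T=0$ have weight $P_n\epsilon+O(\epsilon^2)$.

(ii) Thin walls at $x=x_i$ divide the crystal into domains. A wall transmits
an electron with probability $D_i(k)>0$, even in $k_x$ and $k_y$, and
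otherwise reflects it specularly. In a fixed neighborhood of the nodes,
$r_i=(1-D_i)/D_i$ is smooth and lies between two positive constants. The array
has a period $L$ containing any number of walls, and we define
\begin{equation}
\gamma_k=\frac{u_k}{L}\sum_i r_i(k).
\end{equation}
Random arrays are obtained by taking $L\to\infty$ at fixed $T$.

(iii) The response is that of the London limit of quasiclassical theory. This
neglects interference between reflections from different walls, as is
appropriate when their separation varies by more than a Fermi wavelength along
them.\cite{Ozana}

At a Matsubara frequency $\omega>0$, the Eilenberger
equation\cite{Eilenberger} for an order parameter with phase $\varphi(x)$ is
\begin{equation}
v_x\hat g'+[\omega\hat\tau_3+\Delta_k(\hat\tau_1\cos\varphi
+\hat\tau_2\sin\varphi),\hat g]=0,
\label{eil}
\end{equation}
with $\hat g^2=1$. Let $\hat g_s$ and $\hat g_a$ be the half sum and half
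difference of the right- and left-moving functions, and put
$\hat g_\pm=[\hat g_s(x_i+0)\pm\hat g_s(x_i-0)]/2$. The Zaitsev
conditions\cite{Zaitsev} state that $\hat g_a$ is continuous at a wall and
that
\begin{equation}
\hat g_a\left[(1-D_i)\hat g_+^2+\hat g_-^2\right]=D_i\,\hat g_-\hat g_+.
\label{zai}
\end{equation}
For $\varphi=0$, the bulk function
\begin{equation}
\hat g_0=\frac{\omega\hat\tau_3+\Delta_k\hat\tau_1}{E},\qquad
E=\sqrt{\omega^2+\Delta_k^2},
\end{equation}
is the same for $k$ and its mirror image. It has $\hat g_a=\hat g_-=0$, and
therefore solves both equations.

To first order in $\varphi$ we write, for $v_x=\pm u_k$,
\begin{equation}
\hat g=\hat g_0+\frac{\Delta_k}{E}
\left(\psi\hat\tau_2\pm i\ell\psi'\hat\tau_\perp\right),\qquad
\ell=\frac{u_k}{2E},
\label{lin}
\end{equation}
where $\hat\tau_\perp=(\omega\hat\tau_1-\Delta_k\hat\tau_3)/E$. Since
$\hat\tau_2\hat g_0=i\hat\tau_\perp$ and
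$\hat g_0\hat\tau_\perp=i\hat\tau_2$, Eqs.~(\ref{eil}) and (\ref{zai}) become
\begin{equation}
\ell^2\psi''=\psi-\varphi,\qquad [\psi]_i=2r_i\ell\,\psi'(x_i).
\label{psi}
\end{equation}
Here $[\psi]_i$ is the jump at wall $i$, across which $\psi'$ is continuous.
The function $j=\ell^2\psi'$ consequently obeys $j'=\psi-\varphi$ and
\begin{equation}
-j''+Uj=\varphi',\qquad
U=\frac1{\ell^2}+\frac2\ell\sum_i r_i\,\delta(x-x_i),
\label{j}
\end{equation}
where $\varphi'$ includes any jumps of the phase. The Green function $G(x,x')$
of Eq.~(\ref{j}) is positive, and it decreases when $U$ increases.

We abbreviate the sum over momenta and frequencies as
\begin{equation}
\{F\}_T=8\pi T\sum_{\omega>0}\left\langle\frac{\Delta_k^2}{E}F\right\rangle,
\end{equation}
with $2\pi T\sum\to\int_0^\infty d\omega$ at $T=0$. The $\hat\tau_2$ component
of the gap equation reads $\{\psi-\varphi\}_T=0$, so $\{j\}_T$ is independent
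of $x$. The $\hat\tau_\perp$ term in Eq.~(\ref{lin}) is odd in $v_x$. It
leaves the gap amplitude unchanged and carries a current proportional to
$\{j\}_T$. By linearity we may normalize the mean phase gradient through
$\varphi(x+L)=\varphi(x)+L$. The stiffness and penetration depth are then
\begin{equation}
S(T)=\{j\}_T,\qquad \lambda_{\text{in}}^{-2}=\mu_0e^2N_{\text{F}}S,
\label{S}
\end{equation}
where $N_{\text{F}}$ is the density of states for both spins. Without walls,
$S=S_{\text{cl}}=\{\ell^2\}_T$ and $S_{\text{cl}}(0)=\langle u_k^2\rangle$.

A second family of walls, at $y=\text{const}$, does not affect flow along $x$.
Indeed, the solution (\ref{lin}) is independent of $y$ and even in $k_y$, so
it already satisfies their boundary conditions. Our results therefore hold for
each principal direction of a rectangular grid.

The analysis uses three expressions for $I[\varphi]=L^{-1}\int j\,d\varphi$,
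with spatial integrals and sums taken over one period:
\begin{align}
I&=\min_\psi\frac1L\Big(\int[(\psi-\varphi)^2+\ell^2\psi'^2]\,dx
+\sum_i\frac{\ell[\psi]_i^2}{2r_i}\Big),\label{I1}\\
I&=\max_j\frac1L\Big(2\int j\,d\varphi-\int(j'^2+Uj^2)\,dx\Big),\label{I2}\\
I&=E\int_0^\infty e^{-2Et}M_k(t)\,dt.\label{I3}
\end{align}
In the first two, $\psi-\varphi$ and $j$ are periodic, and $\psi'$ is taken
inside the domains. Their Euler equations are Eqs.~(\ref{psi}) and (\ref{j}),
and both extrema equal $L^{-1}\int(j'^2+Uj^2)\,dx=I$.

In the third expression, $M_k(t)$ is the mean of
$[\varphi(X_t)-\varphi(X_0)]^2$ for a classical electron with position $X_t$.
It starts at a uniformly random point with velocity $\pm u_k$, and is
transmitted by the walls with probabilities $D_i$. To derive Eq.~(\ref{I3}),
put $p_\pm=\psi\mp\ell\psi'$. Equation~(\ref{psi}) gives
$\pm u_kp_\pm'=-2E(p_\pm-\varphi)$ and
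\begin{equation}
p_\pm(x_i\pm0)=D_i\,p_\pm(x_i\mp0)+(1-D_i)\,p_\mp(x_i\pm0).
\end{equation}
These are the transport equations of that electron. Hence $\psi(x)$ is the
average of $\varphi$ along its trajectories from $x$, with weight
$2Ee^{-2Et}dt$. Write this as $\psi(x)=\int\Pi(x,x')\varphi(x')\,dx'$. The
probability kernel $\Pi$ is symmetric by time reversal. For a phase of compact
support on the line,
\begin{align}
\int j\,d\varphi&=\int\varphi(\varphi-\psi)\,dx\nonumber\\
&=\frac12\iint\Pi(x,x')[\varphi(x)-\varphi(x')]^2dx\,dx'.
\end{align}
Both sides are quadratic in $\varphi'$ with exponentially decaying kernels.
The identity thus holds per unit length for periodic $\varphi'$, which is
Eq.~(\ref{I3}).

Finally, a periodic variation of the phase gives
$\delta I=-2L^{-1}\int j'\delta\varphi\,dx$. The gap equation is therefore the
stationarity condition of a convex functional, and
\begin{equation}
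S(T)=\min_\varphi Q_T[\varphi],\qquad Q_T[\varphi]=\{I[\varphi]\}_T.
\label{var}
\end{equation}
Equation~(\ref{I3}) is in the spirit of the correlation function method of
de~Gennes.\cite{deGennes} The use of trial phases to bound a stiffness goes
back to Leggett.\cite{Leggett}

\section{Results and analysis}

\subsection{Transition temperature and phase profile}

The first result is that \emph{the walls leave $T_{\text{C}}$, $\Delta(T)$,
the density of states and $\lambda_{\text{out}}(T)$ unchanged}. The exact
solution $\hat g_0$ obeys the gap equation of the pure crystal, so the pure
state persists at all $T<T_{\text{C}}$. To lowest order in interlayer
tunneling, the Josephson coupling depends only on $\hat g_0$, and hence so
does $\lambda_{\text{out}}$.

There is also no instability above $T_{\text{C}}$. Linearization about the
normal state repeats the steps above with $E=\omega$. Since $Y_k$ is constant
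along a trajectory, the anomalous function is $Y_k/\omega$ times a trajectory
average of $\Delta(\mathbf r)$. The linearized gap equation then gives
$\sup|\Delta|\le q(T)\sup|\Delta|$, where $q$ is the pairing eigenvalue of the
pure crystal. Above $T_{\text{C}}$ we have $q<1$, which forces $\Delta=0$.

The self-consistent phase is not known in closed form, but \emph{it is
nondecreasing in $x$}. To show this, impose a frequency cutoff so that
$\{1\}_T$ is finite. On nonnegative periodic measures $\mu$ with mass $L$ per
period, consider the map
\begin{equation}
\mu\longmapsto\{U\,G\mu\}_T/\{1\}_T.
\end{equation}
It preserves positivity. It also preserves the mass, as is seen by integrating
Eq.~(\ref{j}) over a period. It is weakly continuous, because for a continuous
periodic function $f$ the function $G(Uf)$ is continuous and bounded by
$\sup|f|$. Our set of measures is convex and weakly compact, so the
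Schauder--Tychonoff theorem gives a fixed point.

Take this fixed point as $\varphi'$. Then
$\{j''\}_T=\{Uj\}_T-\{1\}_T\varphi'=0$, and the periodic function $\{j\}_T$ is
constant. Thus $\varphi$ solves the gap equation and minimizes $Q_T$. As the
cutoff is removed, a subsequence of these monotone functions converges
pointwise, by Helly's theorem. Its limit minimizes the full functional, since
the truncated functionals are continuous under such convergence and increase
to $Q_T$.

Monotonicity immediately gives
\begin{equation}
|\varphi(x+h)-\varphi(x)-h|\le L.
\label{per}
\end{equation}
For random arrays we need estimates that do not depend on $L$. Suppose that
all domain widths are at least $d_0>0$, that $T\le T_{\text{C}}/2$, and that
the gap amplitude lies between $\Delta(T_{\text{C}}/2)$ and $\Delta(0)$. With
$c$ and $C$ denoting positive constants independent of $T$ and $L$, we claim
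that
\begin{align}
\varphi(x+h)-\varphi(x)&\le C(h+d_0), & &h\ge0,\label{up}\\
\varphi(x+h)-\varphi(x)&\ge ch, & &h\ge h_0,\ T=0.\label{low}
\end{align}
We derive both at finite cutoff, with constants independent of the cutoff.

For Eq.~(\ref{up}), note that all contributions $j=G\varphi'$ to
Eq.~(\ref{S}) are nonnegative. Keep only those with
$\omega\le2\pi T_{\text{C}}$ and with $k$ in a fixed closed arc close to, but
not containing, a node. Their total weight is bounded below. For them, $U$ has
bounded mass on every interval of length $d_0$, so $G(x,x')\ge c$ for
$|x-x'|\le d_0$. It follows that
$c[\varphi(x+d_0)-\varphi(x)]\le S\le S_{\text{cl}}$. The last inequality
comes from the trial choice $\psi=\varphi=x$. Adding intervals gives
Eq.~(\ref{up}).

For Eq.~(\ref{low}), integrate Eq.~(\ref{S}) over $[x,x+h]$ and use
$G(x,x')\le(\ell/2)e^{-|x-x'|/\ell}$. The part of $\varphi'$ outside the
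interval is controlled by Eq.~(\ref{up}), with the result
\begin{equation}
hS\le S_{\text{cl}}[\varphi(x+h)-\varphi(x)]
+C\{\ell^2[d_0+\min(\ell,h)]\}_0.
\end{equation}
Since $\{\ell^2\}_0$ is finite, the last term is $o(h)$ by dominated
convergence. Moreover, the best constant $j$ in Eq.~(\ref{I2}) gives, for
every phase,
\begin{equation}
I[\varphi]\ge\frac{\ell^2}{1+\gamma_k/E}.
\label{const}
\end{equation}
Near the nodes $\gamma_k\le C$, so $S\ge c$, and Eq.~(\ref{low}) follows.

\subsection{Penetration depth}

The second result is the low-temperature law. \emph{For every periodic array,}
\begin{equation}
S(0)-S(T)=\frac{\pi^3}{12}\,T^2\sum_n\frac{P_nu_n^2}{\gamma_n}+O(T^{5/2}),
\label{T2}
\end{equation}
where $u_n$ and $\gamma_n$ are evaluated at the nodes. The coefficient is
independent of the positions of the walls within a period.

Next, let the domain widths $d\ge d_0$ be independent and identically
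distributed. \emph{If $\mathrm{Prob}(d>h)$ lies between two positive multiples
of $h^{-\alpha}$ at large $h$, with $1<\alpha<2$, then at low temperature}
\begin{equation}
cT^\alpha\le S(0)-S(T)\le CT^\alpha.
\label{Ta}
\end{equation}
\emph{If instead $d$ has finite variance, the same bounds hold with exponent
2.} They hold with probability one for every limit point as $L\to\infty$.
Because $S(0)>0$, the same powers govern
$\lambda_{\text{in}}(T)-\lambda_{\text{in}}(0)$.

To derive these laws, freeze the gap at $\Delta(T)$, and let $\varphi_T$ and
$\varphi_0$ minimize $Q_T$ and $Q_0$. Using each as a trial function for the
other problem gives
\begin{equation}
\delta Q[\varphi_0]\le\min Q_0-S(T)\le\delta Q[\varphi_T],
\label{sand}
\end{equation}
where $\delta Q=Q_0-Q_T$.

The temperature dependence of the gap is of higher order. For simple nodes the
bulk gap equation gives $\zeta=\Delta(T)/\Delta(0)=1-O(T^3)$. Rescaling
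$\omega$ by $\zeta$ in $Q_0$ restores the gap $\Delta(0)$, multiplies the
weight by $\zeta^2$, and replaces $\ell$ by $\ell/\zeta$. By Eq.~(\ref{I1}),
this replacement multiplies $I$ by a factor between 1 and $\zeta^{-2}$. Hence
$\zeta^2S(0)\le\min Q_0\le S(0)$, and $\min Q_0=S(0)+O(T^3)$.

Equation~(\ref{I3}) now yields
\begin{align}
\delta Q[\varphi]&=4\Big\langle\Delta_k^2\int_0^\infty
H(t,|\Delta_k|)\,M_k(t)\,dt\Big\rangle,\label{dQ}\\
H&=\int_0^\infty e^{-2Et}d\omega-2\pi T\sum_{\omega>0}e^{-2Et}.
\end{align}
Poisson summation expresses $H$ through the modified Bessel function $K_1$:
\begin{equation}
H(t,\Delta)=4t\Delta\sum_{m\ge1}(-1)^{m+1}\frac{K_1(\Delta R_m)}{R_m},
\label{H}
\end{equation}
where $R_m=(4t^2+m^2/T^2)^{1/2}$. The terms decrease in magnitude, so $H$ is
positive and bounded by its first term. Positivity allows bounds on $M_k$ to
be inserted directly into Eq.~(\ref{dQ}).

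Since $M_k\le C(1+t^2)$ by Eq.~(\ref{up}), momenta outside a fixed
neighborhood of the nodes give an exponentially small contribution. Near node
$n$, the average becomes $\int d\Delta\,[P_n+O(\Delta+T^3)]$. Using
$\int_0^\infty z^3K_1(z)\,dz=3\pi/2$, we find for $0\le\nu\le2$
\begin{gather}
4\int_0^\infty\!d\Delta\,\Delta^2\int_0^\infty\!dt\,H\,t^\nu
=C_\nu T^{3-\nu},\label{mom}\\
C_\nu=24\pi\sum_{m\ge1}(-1)^{m+1}\int_0^\infty
\frac{t^{\nu+1}\,dt}{(4t^2+m^2)^{5/2}}.
\end{gather}
The last integral equals $1/(24m^2)$ for $\nu=1$ and $1/(24m)$ for $\nu=2$.
Thus $C_1=\pi^3/12$ and $C_2=\pi\ln2$.

A growth $M_k\propto t^\nu$ at the nodes therefore gives the exponent $3-\nu$.
As a check, the pure crystal has $M_k=u_k^2t^2$. For $Y=\cos2\theta$ on a
circular Fermi surface, $\sum_nP_n=2/[\pi\Delta(0)]$, and we recover the
standard relative loss $2\ln2\,T/\Delta(0)$.

\textit{Periodic arrays.} Assign to an electron moving in direction $\pm$ the
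coordinate $f=z\pm u_k/(2\gamma_k)$. Here $z$ is constant in each domain and
increases by $r_iu_k/\gamma_k$ across wall $i$. It increases by $L$ per
period, so $f-x$ is bounded.

When a right mover meets wall $i$, $f$ changes by $r_iu_k/\gamma_k$ with
probability $D_i$, and by $-u_k/\gamma_k$ otherwise. For a left mover both
signs are reversed. In either case the mean change is zero and the mean square
change is $r_iu_k^2/\gamma_k^2$. Successive changes are thus uncorrelated.
Each wall of the period is met at the rate $u_k/L$, so the mean square
increment of $f$ is exactly $u_k^2t/\gamma_k$. This is Landauer's diffusion
law.\cite{Landauer}

By Eq.~(\ref{per}), the increments of both $\varphi_0$ and $\varphi_T$ differ
from those of $f$ by a bounded amount. Uniformly near the nodes, then,
\begin{equation}
M_k(t)=\frac{u_k^2}{\gamma_k}\,t+O(1+t^{1/2}).
\end{equation}
Inserting this into both sides of Eq.~(\ref{sand}) and using Eq.~(\ref{mom})
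proves Eq.~(\ref{T2}). The variation of $u_k^2/\gamma_k$ around a node
contributes only $O(T^3)$.

\textit{Random arrays, upper bound.} We first estimate $M_k^x$, the function
$M_k$ for $\varphi=x$. In Eq.~(\ref{I1}), take $\psi=x$ in domains wider than
$\ell$, and take $\psi$ equal to the midpoint coordinate in all others. A wide
domain costs $\ell^2d$. A narrow one costs $d^3/12$ and adds $d/2$ to each
adjacent jump. Since $r_i\ge c$ near the nodes,
\begin{equation}
I[x]\le\frac{C\ell}{L}\sum_i d_i\min(d_i,\ell).
\label{Ix}
\end{equation}
By the law of large numbers, the right side tends to a quantity of order
$\ell^{3-\alpha}$. For finite variance it is $O(\ell)$.

The increments of $X_t$ are stationary, so
$M_k^x(t)\le2M_k^x(t')+2M_k^x(t-t')$ for $0<t'<t$. Averaging over $t'$ and
applying Eq.~(\ref{I3}) with $E=1/(2t)$ gives
\begin{equation}
M_k^x(t)\le\frac4t\int_0^tM_k^x(t')\,dt'
\le8\mathrm{e}\,I[x]\big|_{\ell=u_kt}.
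\end{equation}
For $\varphi_T$, Eq.~(\ref{up}) then implies
$M_k\le C(1+M_k^x)\le C(1+t^{3-\alpha})$. Equations~(\ref{sand}) and
(\ref{mom}) give the upper bound in Eq.~(\ref{Ta}), and likewise $CT^2$ for
finite variance.

\textit{Random arrays, lower bound.} Here we adapt the argument of Barkai,
Fleurov and Klafter for the L\'evy--Lorentz gas.\cite{Barkai} Domains wider
than $2u_kt$ fill a fraction at least $ct^{1-\alpha}$ of the crystal. An
electron starting in one of them meets no wall during the time $t$ with
probability at least $1/2$. By Eq.~(\ref{low}), $\varphi_0$ then changes by at
least $cu_kt$ for large $t$. Thus $M_k\ge ct^{3-\alpha}$, and
Eqs.~(\ref{sand}) and (\ref{mom}) give the lower bound in Eq.~(\ref{Ta}).

For finite variance, Eqs.~(\ref{I3}) and (\ref{const}) with $E=T$ give
$\int_0^\infty e^{-2Tt}M_k\,dt\ge c/T^2$. Since also $M_k\le C(1+t)$, the
range $1/(AT)<t<A/T$ contributes at least $c/(2T^2)$, for a fixed large $A$.
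On that range, Eq.~(\ref{H}) gives $H\ge cT$ when $T<|\Delta_k|<2T$. These
momenta alone contribute at least $cT^2$ to Eq.~(\ref{dQ}), which completes
the derivation.

\subsection{Superfluid density}

The third result covers the whole superconducting range. \emph{For every array
and every $T<T_{\text{C}}$,}
\begin{equation}
S_-\le S\le\Big(\frac1{S_{\text{cl}}}+\frac1L\sum_i\frac1{J_i}\Big)^{-1},
\label{two}
\end{equation}
\emph{where}
\begin{align}
S_-&=2\pi T\sum_{\omega>0}\left\langle
\frac{u_k^2\Delta_k^2}{E^2(E+\gamma_k)}\right\rangle,\\
J_i&=\frac\pi2\left\langle\frac{u_k|\Delta_k|}{r_i}
\tanh\frac{|\Delta_k|}{2T}\right\rangle.
\end{align}

The lower bound is Eq.~(\ref{const}) summed over momenta and frequencies. For
the upper bound, take $\psi=\varphi$ in Eq.~(\ref{I1}), with slope $p$ in the
domains and jumps $\beta_i$ at the walls. Then
$Q_T\le S_{\text{cl}}p^2+L^{-1}\sum_iJ_i\beta_i^2$, because
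$\{\ell/(2r_i)\}_T=J_i$. Minimizing subject to $p+L^{-1}\sum_i\beta_i=1$ gives
Eq.~(\ref{two}).

The lower bound has the form known for an impure $s$-wave
superconductor,\cite{Nam} and the upper one is the coupled-grain
formula.\cite{Hylton} These two familiar approximations thus enclose the
self-consistent answer. In particular, $S(0)$ can be made arbitrarily small at
fixed $T_{\text{C}}$.

The bounds merge when the reduction is large. Suppose that the $r_i(k)$ share
one angular dependence, with arbitrary prefactors. Put $W_k=u_k^2/\gamma_k$
and
\begin{equation}
S_J=\frac\pi2\left\langle W_k|\Delta_k|\tanh\frac{|\Delta_k|}{2T}\right\rangle.
\label{SJ}
\end{equation}
The upper bound is then $(S_{\text{cl}}^{-1}+S_J^{-1})^{-1}\le S_J$, while
\begin{equation}
S_J-S_-=2\pi T\sum_{\omega>0}\left\langle
\frac{W_k\Delta_k^2}{E(E+\gamma_k)}\right\rangle.
\end{equation}
The function $1/[E(E+\gamma_k)]$ is a positive superposition of exponentials
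$e^{-2Et}$. Since $H>0$, the sum is bounded by its frequency integral.
Substituting $\omega=|\Delta_k|\sinh s$ and using $\cosh s\ge e^s/2$, we
obtain
\begin{equation}
0\le S_J-S\le\left\langle\frac{u_k^2\Delta_k^2}{\gamma_k^2}
\ln\Big(1+\frac{2\gamma_k}{|\Delta_k|}\Big)\right\rangle.
\label{err}
\end{equation}

The right side is largest at $T=0$, and we call its value there
$\varepsilon S_J(0)$. For $\varepsilon<1$, the normalized densities
$\rho_{\text{s,in}}=S(T)/S(0)$ and $\rho_J=S_J(T)/S_J(0)$ satisfy
\begin{equation}
|\rho_{\text{s,in}}-\rho_J|\le\frac{\varepsilon}{1-\varepsilon}
\label{unif}
\end{equation}
at all temperatures, whether the wall spacing is large or small compared with
the coherence length.

As an example, take a circular Fermi surface, $Y=\cos2\theta$, and
transparencies independent of angle. Then $\gamma_k=\gamma_0|\cos\theta|$, and
\begin{equation}
N\equiv\frac{S_{\text{cl}}(0)}{S_J(0)}=\frac{\gamma_0}{2w\Delta(0)},\qquad
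w=\frac{2\sqrt2-1}{3}.
\end{equation}
Jensen's inequality with weight $Y_k^2$, applied to Eq.~(\ref{err}), gives
\begin{equation}
\varepsilon\le\frac{\ln(1+16w^2N/\pi)}{4w^2N}.
\label{eps}
\end{equation}
This is below $0.08$ for $N=36$ and below $0.036$ for $N=100$. At low
temperature,
\begin{equation}
\rho_J\simeq1-b\,\frac{T^2}{T_{\text{C}}^2},\qquad
b=\frac{\pi^2T_{\text{C}}^2}{6\sqrt2\,w\,\Delta(0)^2}\approx0.42,
\label{b}
\end{equation}
where we used $\Delta(0)=2.14\,T_{\text{C}}$.

Lastly, we compare $\rho_J$ with the dirty $s$-wave form
\begin{equation}
\rho_{\text{iso}}=\frac{\Delta(T)}{\Delta(0)}\tanh\frac{\Delta(T)}{2T}.
\end{equation}
The inequalities $|Y|\tanh s\le\tanh(|Y|s)\le\tanh s$, valid for $s\ge0$,
imply
\begin{equation}
\frac{\langle W_kY_k^2\rangle}{\langle W_k|Y_k|\rangle}\,\rho_{\text{iso}}
\le\rho_J\le\rho_{\text{iso}}.
\label{iso}
\end{equation}
Tunnel barriers favor normal incidence. If $W_k$ is a Gaussian of angular
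standard deviation $\theta_0$ about the wall normal, the prefactor in
Eq.~(\ref{iso}) is $1-2\theta_0^2+O(\theta_0^4)$ for $Y=\cos2\theta$. Choose
$\theta_0$ small and then scale up all $r_i$, which sends $\varepsilon$ to
zero. Equations~(\ref{unif}) and (\ref{iso}) show that \emph{the $d$-wave
curve can approach $\rho_{\text{iso}}$ arbitrarily closely, uniformly in
temperature}.

\section{Discussion}

We first compare the results with sample S2 of Ref.~\onlinecite{Pinteric}
(Table~\ref{tab}). The walls account together for the unchanged
$T_{\text{C}}$, the large increase of $\lambda_{\text{in}}(0)$ and the change
of exponent. They also account for a further feature of those data. While
$\lambda_{\text{in}}(0)$ grew about elevenfold, the two values of
$\lambda_{\text{out}}(0)$ have overlapping error bars.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Annealed & Intermediate & With walls\\
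\hline
$T_{\text{C}}$ & $\approx12$~K & nearly the same & unchanged\\
$\lambda_{\text{out}}(0)$ ($\mu$m) & $85\pm10$ & $110\pm20$ & unchanged\\
$\lambda_{\text{in}}(0)$ ($\mu$m) & $1.1\pm0.4$ & $12\pm6$ & any increase\\
In-plane law & $T$ & $T^2$ & $T\to T^2$\\
\hline
\end{tabular}
\caption{Data of Ref.~\onlinecite{Pinteric} for sample S2, and the calculated
effect of a periodic array or of a random array with finite variance.}
\label{tab}
\end{table}

The central values correspond to a stiffness reduced by a factor of 119. In
our example this requires $N$ between 115 and 118. Equations~(\ref{unif}) and
(\ref{eps}) then fix the normalized curve to within $0.04$, without knowledge
of the wall positions.

The agreement does not extend to the numerical coefficients. The measured
quadratic coefficient is $1.69$, against $0.42$ in Eq.~(\ref{b}). Part of the
difference is already present in the annealed state, whose linear coefficient
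of $1.68$ is $2.6$ times the weak-coupling value. Both coefficients are
proportional to the nodal weights $P_n$. Increasing these by a factor of
$2.6$, at fixed $S_J(0)$, gives $b\approx1.1$. This is only a consistency
estimate, and the large slope of the annealed state is not explained here.

Next we turn to the other reported laws. Equation~(\ref{Ta}) gives $T^{3/2}$
for $\alpha=3/2$, although the data of Ref.~\onlinecite{Carrington} can also
be read as a crossover between $T$ and $T^2$. Equation~(\ref{iso}) shows how a
shielding measurement on a nodal superconductor can appear activated. Neither
kind of observation, taken alone, therefore implies a change of the gap or a
residual density of states. This complements recent work in which
inhomogeneity makes a fully gapped superconductor appear
nodal.\cite{Prozorov,Maccari} We also expect walls spaced much more widely
than the vortices to have little effect on the reversible magnetization, in
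qualitative accord with Ref.~\onlinecite{Yoneyama}.

Two measurements can test the mechanism. First, the electronic specific heat
should be the same in the annealed and intermediate states. Pair breaking
would add a residual linear term, and insulating inclusions would reduce the
jump at $T_{\text{C}}$. Second, the walls limit the normal conductivity to
$\sigma=e^2N_{\text{F}}\langle W_k\rangle/2$. Up to the relative error
$\varepsilon$, Eq.~(\ref{SJ}) gives
\begin{equation}
\frac1\sigma=\frac{\pi\mu_0\lambda_{\text{in}}^2(0)}{\hbar}\,
\frac{\langle W_k|\Delta_k|\rangle}{\langle W_k\rangle}.
\end{equation}
In our example, with $T_{\text{C}}=12$~K, this is $0.12~\Omega$\,cm for
$\lambda_{\text{in}}(0)=12~\mu$m and $0.03~\Omega$\,cm for $6~\mu$m. These
values are large, so the test is severe. A much smaller in-plane residual
resistivity in the same state would exclude bulk walls as the cause of the
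reported penetration depth.

The application to $\kappa$-(ET)$_2$Br has further limits. We know of no
direct observation of the required walls. Rough or misaligned walls break
pairs and lie outside the model. So do walls along the crystal axes if the
nodes also lie along those axes, as magnetocalorimetry has
suggested.\cite{Malone} Finally, $T_{\text{C}}$ is the mean-field transition
temperature. It marks the onset of shielding only if the domains are large
enough for thermal fluctuations of their relative phases to be negligible.

\section{Conclusion}

Within quasiclassical theory, walls along mirror planes of a nodal gap can
reduce the in-plane superfluid density by any factor while leaving
$T_{\text{C}}$ and the density of states intact. The low-temperature exponent
is set by the normal-state motion of the nodal electrons. It equals 2 for
periodic arrays, with the exact coefficient of Eq.~(\ref{T2}), and takes every
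value between 1 and 2 for broadly distributed domain widths. When the
reduction is large, the whole curve is determined with a controlled error and
can imitate $s$-wave behavior.

An unchanged $T_{\text{C}}$, a strongly reduced superfluid density and a $T^2$
law are therefore compatible with the same $d$-wave gap that gives a linear
law after annealing. Specific heat and in-plane resistivity measurements under
matched cooling conditions can test whether this mechanism operates in
$\kappa$-(ET)$_2$Br.

\end{document}
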